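\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Av}{\mathsf{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Banach Garland's method with one-sided gaps]{Garland's method with Banach coefficients and one-sided spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

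\begin{abstract}
We prove Garland's vanishing theorem in every degree with coefficients in any uniformly curved Banach space, assuming only that the second eigenvalue of the random walk on each link is small. Oppenheim's Banach version of the theorem also requires the negative eigenvalues to be small. We assume nothing about them, and nothing about the colorability or the codimension.

For $L^p$ coefficients, our bound on the second eigenvalue is exponentially small in $p$. In every degree we construct examples showing that this is the correct order of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the introduction, $X$ is a locally finite simplicial complex of pure dimension $n$, $1\le k\le n-1$, and $\Gamma$ is a unimodular locally compact group with a proper cocompact action on $X$. The theorem of Garland \cite{Gar}, in the form due to Ballmann and \'Swi\k{a}tkowski \cite{BS}, states that $H^k(X,\pi)=0$ for all unitary representations $\pi$ if the random walk on the link of each $(k-1)$-simplex has second eigenvalue smaller than $\frac1{k+1}$. The negative eigenvalues play no role in this theorem.

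They do play a role in its Banach versions. Following Nowak \cite{Nowak} and the degree one theorem of de Laat and de la Salle \cite{LS}, Oppenheim \cite{OppGar} proved vanishing in all degrees for isometric representations on uniformly curved spaces. His hypothesis is that all non-trivial eigenvalues of the links are small \emph{in absolute value}. This is a substantial restriction. For instance, it never holds for $k=n-1$ when the vertices of $X$ can be properly colored with $n+1$ colors, since the links are then bipartite.

The restriction has been avoided in several situations with additional structure. One is large codimension, where the negative eigenvalues are automatically small \cite[Theorem 1.3(3)]{OppGar}. Another is that of chamber transitive actions with a bound on the size of the links \cite{OppVan}. In degree one there are criteria for colorable complexes \cite{OppZuk}, and for certain multipartite graphs attached to presentations \cite{OppThr}. For arithmetic groups, other methods are available; see \cite{BBBS}.

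Here we remove the restriction in general. Our main concern is with degrees $k\ge2$, where there is no interpretation in terms of fixed points. We also determine the order of magnitude of the resulting threshold for $L^p$ spaces.

\subsection{One-sided criteria for vanishing of cohomology}

A connected weighted graph is a \emph{one-sided $\lambda$-spectral expander} if the second largest eigenvalue of its random walk is at most $\lambda$. We write $X_\tau$ for the link of $\tau$ and $A_\tau$ for the random walk on its one-skeleton. We write $\alpha_\B$ for Pisier's modulus of curvature of a Banach space $\B$ (see \S\ref{sec:uc}). The space $\B$ is uniformly curved when $\alpha_\B(\delta)\to0$ as $\delta\to0$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is a constant $0<\varepsilon_k<1$ with the following property. Let $\B$ be a Banach space and let $0<\lambda<1$ satisfy
\[
\alpha_\B(\lambda^{\varepsilon_k})\le\varepsilon_k .
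\]
If the one-skeleton of $X_\tau$ is a one-sided $\lambda$-spectral expander for every $\tau\in X(k-1)$, then for every continuous isometric representation $\pi$ of $\Gamma$ on $\B$ we have $H^k(X,\pi)=0$, and $H^{k+1}(X,\pi)$ is Hausdorff.

In particular, for every uniformly curved $\B$ this holds for some $\lambda>0$ that depends only on $k$ and $\B$.
\end{theorem}

For $0<\theta\le1$, let $\mathcal E_\theta$ be the class generated from the strictly $\theta'$-Hilbertian spaces, $\theta'\ge\theta$, by subspaces, quotients, $\ell^2$-sums and ultraproducts. It contains the commutative and non-commutative $L^p$ spaces for $\frac2{2-\theta}\le p\le\frac2\theta$.

\begin{corollary}\label{cor:theta}
Let $\pi$ be a continuous representation of $\Gamma$ on $\B\in\mathcal E_\theta$ with $\sup_g\|\pi(g)\|\le L$, and let $0<\lambda\le(\varepsilon_k/L)^{1/(\varepsilon_k\theta)}$. Then $H^k(X,\pi)=0$ in each of the following cases:
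\begin{enumerate}
\item For every $\tau\in X(k-1)$, the one-skeleton of $X_\tau$ is a one-sided $\lambda$-spectral expander.
\item All links of positive dimension are connected, and for every $\tau\in X(n-2)$ the graph $X_\tau$ is a one-sided $\frac{\lambda}{1+(n-k-1)\lambda}$-spectral expander.
\end{enumerate}
\end{corollary}

For isometric representations the condition reads $\lambda\le c_k^{1/\theta}$, where $c_k=\varepsilon_k^{1/\varepsilon_k}$. This has the same form as the two-sided condition of \cite[Corollary 1.4]{OppGar}. The one-sided case of that corollary needs $k\le n-\frac1\lambda$, whereas here $k=n-1$ is allowed.

Theorem \ref{thm:main} is deduced from a criterion that is valid in every Banach space, reflexive or not. The main theorem of \cite{OppGar} compares $A_\tau$ with the projection on the constants, whose kernel is $1$. We compare it instead with an arbitrary \emph{Lorentzian kernel} $1-\langle y(u),y(v)\rangle$, where $y$ is a mean zero map into a Euclidean unit ball. The comparison uses norms $\|\cdot\|_{\B,r}$ defined in \S\ref{sec:coef}. For self-adjoint $T$, the first of them is $\|T\|_{\B,1}=\|T\otimes\id_\B\|$.

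\begin{theorem}\label{thm:general}
For every $k\ge1$ there is an integer $r$ with the following property. Let $\B$ be any Banach space. Suppose that for every simplex $\tau$ with $0\le\dim\tau\le k-1$ there is a Lorentzian kernel $K_\tau$ with $\|A_\tau-K_\tau\|_{\B,r}\le\frac1r$. Then $H^k(X,\pi)=0$ for every continuous isometric representation $\pi$ of $\Gamma$ on $\B$.
\end{theorem}

\subsection{Sharpness}

For $L^p$ spaces with $p\ge2$, Corollary \ref{cor:theta} asks for $\lambda\le c_k^{p/2}$. In degree one, random groups show that an exponential dependence on $p$ cannot be avoided (see \cite[\S1.2]{OppGar}). We prove this in every degree.

\begin{theorem}\label{thm:sharp}
For every $k\ge1$ there is $b_k>0$ such that for all sufficiently large $p$ there are a locally finite, pure $(k+1)$-dimensional simplicial complex $X$ and a discrete group $\Gamma$ acting on it freely and cocompactly, with the following properties:
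\begin{enumerate}
\item For every $\tau\in X(k-1)$, the graph $X_\tau$ is a one-sided $e^{-b_kp}$-spectral expander.
\item $H^k(X,\ell^p(\Gamma))\ne0$.
\end{enumerate}
\end{theorem}

Thus the optimal threshold in the one-sided Garland theorem for $L^p$ is $e^{-\Theta_k(p)}$ as $p\to\infty$.

\begin{remark}
The constants $\varepsilon_k$ are not computed, and their optimal dependence on $k$ is not determined here. When the links are two-sided expanders, the explicit constants of \cite{OppGar} should be used. We also do not know whether $\|\cdot\|_{\B,r}$ can be replaced by $\|\cdot\|_{\B,1}$ in Theorem \ref{thm:general}. Finally, Theorem \ref{thm:sharp} concerns equivariant cohomology: its complexes are not contractible.
\end{remark}

\subsection{Application to group stability}

When $X$ is contractible, $H^k(X,\pi)$ is the group cohomology $H^k(\Gamma,\pi)$. By \cite[Theorem 5.1, Remark 5.2]{DGLT}, as formulated in \cite[\S1.3]{OppGar}, a finitely presented group whose second cohomology vanishes for all isometric representations on spaces in $\mathcal E_\theta$ is stable with respect to the Schatten $p$-norm for $\frac2{2-\theta}\le p\le\frac2\theta$. Corollary \ref{cor:theta} therefore gives the following criterion, which applies already in dimension three.

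\begin{corollary}
Suppose that $X$ is contractible, $n\ge3$, and $\Gamma$ is discrete and finitely presented. If the one-skeletons of the links of the edges are one-sided $c_2^{1/\theta}$-spectral expanders, then $\Gamma$ is stable with respect to the Schatten $p$-norm for $\frac2{2-\theta}\le p\le\frac2\theta$.
\end{corollary}

\subsection*{Organization}
Preliminaries are collected in \S\ref{sec:prelim}. In \S\ref{sec:lor} we show that the walk on a one-sided expander is close to a Lorentzian kernel.

The vanishing theorems are proved in \S\ref{sec:local}. We apply functionals to a cochain, and use Garland's positivity for the resulting scalar functions on larger and larger links. The last step would require an average over all of $X$, which does not exist. We show that, on products of coefficients, the random walk on $X$ satisfies a Harnack inequality whose constant does not depend on time. This allows its Ces\`aro means to replace the missing average.

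Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real and non-zero; complex ones are regarded as real. The norm of $\B$ is denoted $|\cdot|$.

\subsection{Operators on $\ell^2$ and uniformly curved spaces}\label{sec:uc}

Let $(V,\mu)$ be a finite probability space with full support. An operator $T$ on $\ell^2(V,\mu)$ is identified with its kernel, so that $Tf(u)=\int T(u,v)f(v)\,d\mu(v)$. The same formula defines $T\otimes\id_\B$ on $\ell^2(V,\mu;\B)$. The projection $M$ on the constants has kernel $1$. We write $|T|$ and $Z\circ T$ for the operators with kernels $|T(u,v)|$ and $Z(u,v)T(u,v)$. The Hilbert--Schmidt norm $\|T\|_\HS$ is the $L^2$ norm of the kernel. An inequality between operators, written without variables, refers to quadratic forms.

For $0<\delta\le1$ put
\[
\alpha_\B(\delta)=\sup\{\|T\otimes\id_\B\|:\ \|\,|T|\,\|\le1,\ \|T\|\le\delta\},
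\]
the supremum being over all $(V,\mu)$ and $T$. Then $\delta\le\alpha_\B(\delta)\le1$. By diagonal rescaling, the same bound applies to operators between two different finite weighted $\ell^2$ spaces. The space $\B$ is \emph{uniformly curved} if $\alpha_\B(\delta)\to0$ as $\delta\to0$ \cite{Pis}. For $\B\in\mathcal E_\theta$ we have $\alpha_\B(\delta)\le\delta^\theta$ \cite[\S2.3]{OppGar}.

\subsection{Products of coefficients}\label{sec:coef}

Let $U,V$ be sets. A \emph{coefficient} on $U\times V$ is a kernel of the form $\xi_u(e_v)$ or $\xi_v(e_u)$, where the $e$'s lie in the unit ball of $\B$ and the $\xi$'s in that of $\B^*$. Let $\ZZ_r(U,V)$ be the pointwise closed convex hull of the products of $r$ coefficients. These classes contain $1$, consist of kernels bounded by $1$, are stable under transposition, and satisfy $\ZZ_r\cdot\ZZ_{r'}\subseteq\ZZ_{r+r'}$. In particular they increase with $r$. Define
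\[
\|T\|_{\B,r}=\sup_{Z\in\ZZ_r(V,V)}\|Z\circ T\|\ \ge\ \|T\|.
\]

\begin{lemma}\label{lem:rows}
Let $Z\in\ZZ_r(U,V)$. If every row of a kernel $Z'$ on $U'\times V$ lies in the pointwise closed convex hull of the rows of $\pm Z$, then $Z'\in\ZZ_r(U',V)$. The same holds for columns.
\end{lemma}

\begin{proof}
Membership in $\ZZ_r$ can be tested on finite rectangles. So we may assume that $U'$ is finite and that each row of $Z'$ is a convex combination of rows of $\pm Z$. Choosing one of these at random for each row exhibits $Z'$ as an average of kernels $\pm_{u'}Z(\kappa(u'),v)$, with $\kappa:U'\to U$. These lie in $\ZZ_r$.
\end{proof}

The decomposition in the next proof is a quantitative form of \cite[Theorem 9.2]{Pis}.

\begin{lemma}\label{lem:pisier}
For every operator $S$ on $\ell^2(V,\mu)$ and every $0<\delta\le1$,
\[
\|S\|_{\B,r}\le\big((1+2\alpha_\B(\delta))^r-1\big)\|\,|S|\,\|+(2/\delta)^r\|S\|.
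\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\B(\delta)$. Let $\mathcal C$ be the set of matrices $(T_{uv})$ for which there are probability measures $\nu_1,\nu_2$ on $V$ with
\[
\Big|\sum T_{uv}f(u)g(v)\Big|\le\|f\|_{L^2(\nu_1)}\|g\|_{L^2(\nu_2)}\quad\text{for all }f,g.
\]
This set is compact and symmetric, and it is convex by Cauchy--Schwarz. Every $Z_1$ in its polar $\mathcal C^\circ$ satisfies $\|Z_1\circ S'\|\le\|S'\|$ for all $S'$. To see this, test against $T_{uv}=f(u)S'(u,v)g(v)\mu(u)\mu(v)$ with $\|f\|=\|g\|=\|S'\|=1$.

Let $Z$ be a coefficient, and let $T\in\delta\mathcal C$ satisfy $\sum|T_{uv}|\le1$. Add the two marginals of $(|T_{uv}|)$ to $\nu_1$ and $\nu_2$. We get measures of mass at most $2$ for which the bilinear forms $T$ and $|T|$ have norms at most $\delta$ and $1$. Hence $|\sum T_{uv}Z(u,v)|\le2\alpha$.

The polar of an intersection is the closed convex hull of the polars. Therefore $Z=Z_0+Z_1$ with $|Z_0|\le2\alpha$ and $Z_1\in(2/\delta)\mathcal C^\circ$. A product of $r$ coefficients differs from the product of the corresponding kernels $Z_1$ by at most $(1+2\alpha)^r-1$ in each entry. The lemma follows.
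\end{proof}

\subsection{Weighted complexes}\label{sec:complexes}

The complex $X$ carries the weights of \cite{BS,OppGar}: the $n$-simplices have weight $1$, and
\begin{equation}\label{eq:weights}
m(\tau)=\sum_{\sigma\supset\tau,\ \dim\sigma=\dim\tau+1}m(\sigma).
\end{equation}

Fix $k\ge1$. It is convenient to work with slightly more general objects. By a \emph{complex} $Y$ we mean a locally finite, pure $(k+1)$-dimensional simplicial cell complex with positive weights satisfying \eqref{eq:weights} below the top dimension. Thus the faces of each simplex are as usual, but two simplices may have the same vertices. We still denote an ordered simplex by its list of vertices, with the understanding that the notation remembers the simplex. The group $\Gamma$ is unimodular and acts on $Y$ properly and cocompactly, preserving the weights. The $(k+1)$-skeleton of $X$ is an example.

For a simplex $\tau$, let $V_\tau$ be the set of simplices $v\tau$ of dimension $\dim\tau+1$ that contain it. We write $v$ for $v\tau$, and put $\mu_\tau(v)=m(v\tau)/m(\tau)$. If $\dim\tau\le k-1$, the random walk on the link is the self-adjoint Markov operator
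\[
A_\tau f(u)=\sum_v\mu_{u\tau}(v)f(v)
\]
on $\ell^2(V_\tau,\mu_\tau)$. The projection on the constants in this space is $M_\tau$. The random walk on the vertices of $Y$ is $Af(x)=\sum_a\mu_x(a)f(a)$.

Let $\Sigma(j)$ be the set of ordered $j$-simplices, $\Sigma(j,\Gamma)$ a set of orbit representatives, and $|\Gamma_\sigma|$ the Haar measure of the stabilizer of $\sigma$. If $F$ is a $\Gamma$-invariant function on $\Sigma(i)\times\Sigma(j)$ with finitely supported rows and columns, then
\begin{equation}\label{eq:mtp}
\sum_{\sigma\in\Sigma(i,\Gamma)}\frac1{|\Gamma_\sigma|}\sum_{\sigma'\in\Sigma(j)}F(\sigma,\sigma')
=\sum_{\sigma'\in\Sigma(j,\Gamma)}\frac1{|\Gamma_{\sigma'}|}\sum_{\sigma\in\Sigma(i)}F(\sigma,\sigma').
\end{equation}
Indeed, both sides are the sum of $F(\sigma,\sigma')/|\Gamma_\sigma\cap\Gamma_{\sigma'}|$ over the orbits of pairs. For an invariant function $h$ on $\Sigma(j)$ put
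\[
\int h=\sum_{\sigma\in\Sigma(j,\Gamma)}\frac{m(\sigma)}{|\Gamma_\sigma|}h(\sigma),\qquad \|h\|_p=\Big(\int|h|^p\Big)^{1/p}.
\]
A function on $\Sigma(j)$ is also regarded as a function on $\Omega=\Sigma(k+1)$ that depends only on the face spanned by the first $j+1$ vertices. By \eqref{eq:weights} and \eqref{eq:mtp}, this does not change its integral. Neither does permuting the variables. We normalize the Haar measure so that $\int1=1$.

For $\omega=(x_0,\dots,x_{k+1})\in\Omega$ and $\emptyset\ne J\subseteq\{0,\dots,k+1\}$, the \emph{$J$-face} of $\omega$ is the ordered face $(x_j)_{j\in J}$. Let $\Av_Jf(\omega)$ be the $m$-weighted average of $f$ over the elements of $\Omega$ with the same $J$-face as $\omega$. Then $\Av_J\Av_{J'}=\Av_{J'}\Av_J=\Av_J$ for $J\subseteq J'$. On invariant functions, $\Av_J$ preserves $\int$ and contracts every $\|\cdot\|_p$.

The next lemma is Oppenheim's descent of spectral gaps \cite{OppLoc}.

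\begin{lemma}\label{lem:descent}
Let $0\le\lambda<\frac12$.
\begin{enumerate}
\item If $\dim\tau\le k-2$ and $A_{u\tau}\le M_{u\tau}+\lambda(I-M_{u\tau})$ for all $u\in V_\tau$, then every eigenvalue of $A_\tau$ other than $1$ is at most $\frac\lambda{1-\lambda}$.
\item If $A_x\le M_x+\lambda(I-M_x)$ for all vertices $x$, the same holds for $A$ acting on invariant functions.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1),
\[
\langle A_\tau f,f\rangle=\sum_u\mu_\tau(u)\langle A_{u\tau}f,f\rangle\le(1-\lambda)\|A_\tau f\|^2+\lambda\|f\|^2.
\]
So every eigenvalue $s$ satisfies $(1-s)((1-\lambda)s-\lambda)\le0$. For (2), replace the sum over $u$ by $\int$.
\end{proof}

\begin{lemma}\label{lem:unfold}
Suppose that the links of the $(k-1)$-simplices of $X$ are one-sided $\lambda$-spectral expanders, with $\lambda\le\frac1{2k}$. Then there is a complex $Y$ with the same simplices, weights and $\Gamma$-action as $X$ in dimensions $k-1,k,k+1$, such that $A_\tau\le M_\tau+2\lambda I$ whenever $0\le\dim\tau\le k-1$.
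\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of $X$ of dimension at most $k+1$. Call two $(k+1)$-simplices containing $\tau$ adjacent if they share a $k$-face containing $\tau$. The simplices of $Y$ are the pairs $(\tau,C)$, where $C$ is a connected component for this adjacency. We declare $(\tau',C')$ to be a face of $(\tau,C)$ if $\tau'\subseteq\tau$ and $C'\supseteq C$. The weights are those of $X$ in dimension $k+1$, and are extended by \eqref{eq:weights}.

If $\dim\tau\ge k-1$ there is only one component, so nothing changes in these dimensions. By construction, the link of every simplex of $Y$ of dimension at most $k-1$ is connected. Applying Lemma \ref{lem:descent}(1) repeatedly bounds all second eigenvalues by $\frac{\lambda}{1-(k-1)\lambda}\le2\lambda$.
\end{proof}

\section{Random walks on one-sided expanders}\label{sec:lor}

\begin{definition}
A kernel on $(V,\mu)$ is \emph{Lorentzian} if it has the form
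\[
K(u,v)=1-\langle y(u),y(v)\rangle,
\]
where $y$ maps $V$ into the unit ball of a Euclidean space and $\int y\,d\mu=0$.
\end{definition}

Examples are $M$ and the walk on a complete bipartite graph. The name refers to the fact that $K$ has exactly one positive eigenvalue, as in \cite{BrH}. Taking direct sums of the maps $y$ shows that the Lorentzian kernels form a convex set.

\begin{lemma}\label{lem:lor}
Let $K$ be Lorentzian and let $K^2$ be its square as an operator. Then $K$ is a self-adjoint Markov operator with $K\le M$, and for all $u,v,z\in V$:
\begin{enumerate}
\item $0\le K(u,v)\le2$;
\item $K(u,v)+K^2(u,v)\ge1$;
\item $K(u,v)\le2K(u,z)+2K(v,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (2) and (3) need proof. Let $Q=\int y\otimes y\,d\mu$, so that $0\le Q\le I$. Then
\[
K(u,v)+K^2(u,v)=2-\langle y(u),(I-Q)y(v)\rangle\ge1.
\]
For (3), put $s=|y(u)+y(v)|$. Then $\langle y(u),y(v)\rangle\ge\frac{s^2}2-1$, so the right side minus the left side is at least $2-2s+\frac{s^2}2\ge0$.
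\end{proof}

In the next theorem it is important that the bound on $S$ is a power of $\lambda$. This is what leads to the optimal dependence on $p$.

\begin{theorem}\label{thm:structure}
For every $\varepsilon>0$ there is $0<c<1$ with the following property. Let $A$ be a self-adjoint Markov operator on $\ell^2(V,\mu)$ with $A\le M+\lambda I$, where $0<\lambda\le c$. Then $A=K+R+S$, where $K$ is Lorentzian, $\|R\|_\HS\le\varepsilon$ and $\|S\|\le\lambda^c$.
\end{theorem}

\begin{proof}
Fix an integer $j\ge8$ with $24/j+9/\sqrt j\le\varepsilon$, and put $t=\lambda^{1/(9j)}$. We assume that $\lambda$ is small in terms of $j$. In particular, $2\lambda\le t^2$ and $3t\le1/j$.

Write $A=M+A_+-B$, where $0\le A_+\le\lambda I$ and $0\le B\le I$ are the positive and negative parts of $A-M$. If $H$ is a positive semidefinite kernel with non-negative entries, then
\begin{equation}\label{eq:test}
0\le\iint A(u,v)H(u,v)\le\iint H+\lambda\tr H-\iint B(u,v)H(u,v).
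\end{equation}
Take $H=f_\pm\otimes f_\pm$, where $f_\pm$ are the positive and negative parts of a function $f$. The triangle inequality gives
\begin{equation}\label{eq:small}
\|B^{1/2}f\|_2\le\|f\|_1+\sqrt{2\lambda}\,\|f\|_2 .
\end{equation}

\emph{Step 1: if $s>0$ and $s^2\ge2\lambda$, then $B$ has at most $2/s^2$ eigenvalues $\ge s$.}
Bounds of this kind are due to Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV}. Let $e:V\to\R^d$ list orthonormal eigenfunctions for these eigenvalues. Put $F=e\otimes e/|e|$, with $F=0$ where $e=0$, and let $H(u,v)=\langle F(u),F(v)\rangle$. Then $\tr H=d$. For every matrix $T$ we have $\langle\int F,T\rangle\le\int|Te|\le\|T\|_\HS$, so $\iint H=\|\int F\|_\HS^2\le1$. By Cauchy--Schwarz,
\[
\iint A(u,v)H(u,v)\ge\frac{\big(\iint A(u,v)\langle e(u),e(v)\rangle\big)^2}{\iint A(u,v)|e(u)||e(v)|}\ge s^2d .
\]
So \eqref{eq:test} gives $s^2d\le1+\lambda d$, as required.

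\emph{Step 2: truncation.}
Let $\beta_i$ be the eigenvalues of $B$ that are at least $t$, with orthonormal eigenfunctions $e_i$. Put $z=(\sqrt{\beta_i}e_i)_i$ and $P(u,v)=\langle z(u),z(v)\rangle$. Then $0\le B-P\le tI$, $\int z=0$, and $|\int fz|\le\|B^{1/2}f\|_2$ for all $f$.

Let $U=\{|z|\le t^{-2}\}$. By Step 1, $\int|z|^2\le2t^{-2}$, so $\mu(V\setminus U)\le2t^2$. Put $z'=z1_U$ and $P'(u,v)=\langle z'(u),z'(v)\rangle$. By \eqref{eq:small}, the map $f\mapsto\int f(z-z')$ has norm at most $3t$. Hence
\[
\|P-P'\|\le6t,\qquad \Big|\int z'\Big|\le3t\le1/j.
\]

\emph{Step 3: a moment bound.}
Let $m_i=\iint_{U\times U}P(u,v)^i$. These numbers are non-negative by the Schur product theorem. Apply \eqref{eq:test} to $H(u,v)=1_U(u)1_U(v)(1+P(u,v))^{2j}$. Since $B\ge P$ and $\lambda\tr H\le\lambda(1+t^{-4})^{2j}\le1$, we get
\[
\sum_{i=0}^{2j+1}\Big(\binom{2j}{i-1}-\binom{2j}{i}\Big)m_i\le1 .
\]
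The coefficients with $i>j$ are non-negative, and that of $m_{2j}$ is at least $1$. By H\"older's inequality, $m_{2j}\le1+4^j\max(1,m_{2j})^{1/2}$. Therefore
\begin{equation}\label{eq:moment}
\iint P'(u,v)^{2j}=m_{2j}\le25^j.
\end{equation}

Split $z'=(z_1,z_2)$, where $z_1$ consists of the coordinates with $\beta_i\ge1/j$. Accordingly, $P'=P_1+P_2$.

\emph{Step 4: $\|P_2\|_\HS\le9/\sqrt j$.}
This is a variant of the moment method of Welch \cite{Wel} and Sidel'nikov. Let $Q=\int z_2\otimes z_2$ and $s=\|Q\|_\HS=\|P_2\|_\HS$. Note that $\|Q\|\le1/j$. By the binomial and Schur product theorems, \eqref{eq:moment} also holds for $P_2$. That is, $\|\int z_2^{\otimes2j}\|^2\le25^j$.

Let $g$ be a centered Gaussian vector with covariance $Q$. Jensen's inequality gives
\[
\Big\langle\int z_2^{\otimes2j},\mathbf E\,g^{\otimes2j}\Big\rangle=(2j-1)!!\int\langle Qz_2,z_2\rangle^j\ge(2j-1)!!\,s^{2j}.
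\]
Gaussian integration by parts gives $\mathbf E\langle Qg,g\rangle^{l+1}\le(s^2+2l\|Q\|^2)\,\mathbf E\langle Qg,g\rangle^l$. Consequently
\[
\|\mathbf E\,g^{\otimes2j}\|^2=(2j-1)!!\,\mathbf E\langle Qg,g\rangle^j\le(2j-1)!!\,(s^2+2/j)^j .
\]
By Cauchy--Schwarz and $(2j-1)!!\ge(j/3)^j$, we obtain $js^4\le75(s^2+2/j)$. Thus $js^2\le77$.

\emph{Step 5: $z_1$ is almost bounded by $1$.}
For a unit vector $g$, let $\zeta=\langle z_1,g\rangle$ and $f=\sgn(\zeta)(|\zeta|-1)_+$. This function is supported in $U$, so
\[
\|f\|_1+\|f\|_2^2=\int f\zeta\le\|B^{1/2}f\|_2.
\]
By \eqref{eq:small}, $\|f\|_2\le\sqrt{2\lambda}$.

By Step 1, $z_1$ has at most $2j^2$ coordinates. So there is a set $G$ of unit vectors, of size bounded in terms of $j$, with $|z_1|\le(1+1/j)\max_{g\in G}|\langle z_1,g\rangle|$. It follows that
\[
\|(|z_1|-1)_+\|_2\le1/j+2\sqrt{2\lambda|G|}\le2/j .
\]
Let $y'$ be the radial projection of $z_1$ to the unit ball. Then $\|y'-z_1\|_2\le2/j$ and $|\int y'|\le3/j$. The map $y=(y'-\int y')/(1+3/j)$ has mean zero, takes values in the unit ball, and satisfies $\|y-z_1\|_2\le8/j$.

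Let $K$ be the Lorentzian kernel defined by $y$. Then $\|M-K-P_1\|_\HS\le24/j$. Put
\[
R=M-K-P',\qquad S=A_+-(B-P)-(P-P').
\]
We have $A=K+R+S$, $\|R\|_\HS\le\varepsilon$ and $\|S\|\le8t\le\lambda^{1/(10j)}$.
\end{proof}

\section{Local criteria for vanishing of cohomology}\label{sec:local}

\subsection{The Laplacian}

Let $Y$ be a complex as in \S\ref{sec:complexes}, and let $\pi$ be an isometric representation of $\Gamma$ on $\B$. Let $C^j$ be the space of alternating equivariant maps $\phi:\Sigma(j)\to\B$. It is complete for each of the equivalent norms $\|\phi\|_p=\|\,|\phi|\,\|_p$. The simplicial differential $d$ defines the cohomology $H^j(Y,\pi)$. Put
\[
d^*\phi(\tau)=\sum_v\mu_\tau(v)\phi(v\tau),\qquad\Delta=dd^*+d^*d\quad\text{on }C^k.
\]
By alternation, $d^*d^*=0$.

Write $[k]=\{0,\dots,k\}$. Let $f$ be a function on $\Sigma(k)$, let $\sigma=(x_0,\dots,x_k)$, and let $i\in[k]$. If $\tau$ is the face of $\sigma$ opposite to $x_i$, let $f^\tau(v)$ be the value of $f$ on the simplex obtained from $\sigma$ by replacing $x_i$ with $v\in V_\tau$. Define
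\[
P_if(\sigma)=\big((M_\tau-A_\tau)f^\tau\big)(x_i).
\]
Expanding the definitions, $dd^*$ is the sum over $i$ of the terms with $M_\tau$, and $I-d^*d$ is the sum of the terms with $A_\tau$. This gives Garland's formula
\begin{equation}\label{eq:garland}
\Delta=I+\sum_{i=0}^kP_i .
\end{equation}

\begin{lemma}\label{lem:inv}
If $\Delta$ is invertible on $C^k$, then $H^k(Y,\pi)=0$ and $d(C^k)$ is closed.
\end{lemma}

\begin{proof}
Since $\Delta$ commutes with $dd^*$, we have $\phi=dd^*\Delta^{-1}\phi+\Delta^{-1}d^*d\phi$. So the distance from $\phi$ to $d(C^{k-1})$ is at most a constant times $\|d\phi\|_2$, and every cocycle is a coboundary.
\end{proof}

\begin{remark}
If $\|(A_\tau-M_\tau)\otimes\id_\B\|<\frac1{k+1}$ for all $(k-1)$-simplices $\tau$, then \eqref{eq:garland} gives $\|\Delta-I\|<1$ for the norm $\|\cdot\|_2$. Hence reflexivity can be dropped from \cite[Theorem 1.1]{OppGar}.
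\end{remark}

The following statement, applied to the $(k+1)$-skeleton of $X$, implies Theorem \ref{thm:general}.

\begin{theorem}\label{thm:inv}
For every $k\ge1$ there is an integer $r$ with the following property. If for every simplex $\tau$ of $Y$ with $0\le\dim\tau\le k-1$ there is a Lorentzian kernel $K_\tau$ with $\|A_\tau-K_\tau\|_{\B,r}\le\frac1r$, then $\Delta$ is invertible on $C^k$.
\end{theorem}

\subsection{Test families}\label{sec:test}

Suppose that Theorem \ref{thm:inv} fails for some $k$, and choose a counterexample $(Y,\Gamma,\B,\pi)$ for each $r$. Until the end of \S\ref{sec:end}, all objects depend on $r$, ``bounded'' means bounded independently of $r$, and limits are taken as $r\to\infty$. Put $\eta=1/r$.

The operator $\Delta$ is a direct sum over the orbits of connected components of $Y$. So we may assume that there is only one such orbit. Averaging over stabilizers, we may also assume that $\tau\mapsto K_\tau$ is equivariant. The operator $D_\tau=A_\tau-K_\tau$ is self-adjoint, kills the constants, and has norm at most $\eta$. Hence
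\begin{equation}\label{eq:gap}
A_\tau\le M_\tau+\eta(I-M_\tau).
\end{equation}

A \emph{family} is a collection of real functions $f_\xi$ on some $\Sigma(j)$, indexed by a $\Gamma$-set, with $f_{g\xi}(g\sigma)=f_\xi(\sigma)$. We usually omit $\xi$. For two families with the same index set, write
\[
u\preceq v\quad\text{if}\quad\big\|\sup_\xi(u_\xi-v_\xi)_+\big\|_2\to0,
\]
and $u\approx v$ if $u\preceq v$ and $v\preceq u$. Note that the supremum is an invariant function.

The relation $\preceq$ is transitive. It is preserved by sums, by permutations of the variables, by multiplication by bounded non-negative families, and by the averages $\Av_J$ and $A$. For families on edges $(x,a)$, it is preserved by applying $K_x$ in the variable $a$, by Lemma \ref{lem:lor}(1). For bounded non-negative families, it is preserved by raising to a fixed positive power.

A family is a \emph{test family} if the kernel $(\xi,\sigma)\mapsto f_\xi(\sigma)$ lies in $C\ZZ_{r_0}$ for some bounded $C$ and $r_0$. Sums and products of test families are test families. By Lemma \ref{lem:rows}, so are their images under $\Av_J$, $A$ and $P_i$.

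Let $J\subseteq\{0,\dots,k+1\}$ with $1\le|J|\le k$, and let $i,j\notin J$, possibly equal. For a function $f$ on $\Omega$, let $f^\tau(v)$ be its weighted average over the simplices with $J$-face $\tau$ and $j$-th vertex $v\in V_\tau$. For $\omega\in\Omega$ with $J$-face $\tau$ and $i$-th vertex $x_i$, put
\[
Df(\omega)=(D_\tau f^\tau)(x_i).
\]

\begin{lemma}\label{lem:replace}
\begin{enumerate}
\item If $f$ is a test family and $w\ge0$ is an invariant function with $\|w\|_2$ bounded, then $D(wf)\approx0$.
\item If $\phi:\Omega\to\B$ is equivariant, then $\|D\phi\|_4\le\sqrt{2\eta}\,\|\phi\|_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $(f_\xi(\omega))\in\ZZ_{r_0}$ with $r_0\le r$. Fix $\tau$ and choose any index $\xi(u)$ for each $u\in V_\tau$. By Lemma \ref{lem:rows}, $(wf_{\xi(u)})^\tau(v)=Z(u,v)w^\tau(v)$ for some $Z\in\ZZ_{r_0}(V_\tau,V_\tau)$. Thus
\[
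\big(D_\tau(wf_{\xi(u)})^\tau\big)(u)=\big((Z\circ D_\tau)w^\tau\big)(u),
\]
and the right side has norm at most $\eta\|w^\tau\|$ in $\ell^2(V_\tau,\mu_\tau)$. Taking the supremum over the choices gives
\[
\Av_J\big(\sup_\xi|D(wf_\xi)|^2\big)\le\eta^2\Av_J(w^2).
\]
Now integrate.

For (2), apply the same argument with $w=|\phi|$ and $f_\xi=\xi(\phi/|\phi|)$, where $\xi$ runs over the unit ball of $\B^*$. The operator $Z\circ D_\tau$ has norm at most $\eta$ on $\ell^2$ and at most $2$ on $\ell^\infty$. By Riesz--Thorin, its norm on $\ell^4$ is at most $\sqrt{2\eta}$.
\end{proof}

\subsection{Reduction to the vertices}

For $0\le t\le1$ let $\Delta_t=I+t\sum_iP_i$. On $C^k$ this equals $(1-t)I+t\Delta$. Take the least $t$ for which $\Delta_t$ is not invertible on $C^k$. Being a limit of invertible operators, $\Delta_t$ is then not bounded below. So there is $\phi\in C^k$ with
\begin{equation}\label{eq:null}
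\|\phi\|_4\to1,\qquad\|\Delta_t\phi\|_4\to0 .
\end{equation}
Let $f$ be the family $f_\xi=\xi\circ\phi$, indexed by the unit ball of $\B^*$. Let $F=\Av_{\{0\}}f^2$, which is a family on the vertices. Since $f^2$ is symmetric, $\Av_{\{j\}}f^2=F(x_j)$ for every $j\in[k]$. By \eqref{eq:gap}, $\Av_{[k]\setminus\{i\}}(fP_if)\ge-\eta\Av_{[k]\setminus\{i\}}f^2$. Therefore
\begin{equation}\label{eq:pos}
\Av_J(fP_if)\ge-\eta\,\Av_Jf^2\qquad\text{whenever }\emptyset\ne J\subseteq[k]\setminus\{i\}.
\end{equation}

\begin{lemma}\label{lem:reduce}
If $\phi$ satisfies \eqref{eq:null}, then $f^2\preceq C\sum_{i=0}^k(AF)(x_i)$, where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants that depend only on $k$. Write $M_\tau-A_\tau=(M_\tau-K_\tau)-D_\tau$. The kernel of $M_\tau-K_\tau$ is bounded by $1$ in absolute value, so Lemma \ref{lem:replace}(2) gives $(P_if)^2\preceq2\Av_{[k]\setminus\{i\}}f^2$.

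Let $\emptyset\ne J\subseteq[k]$. By \eqref{eq:pos}, for large $r$,
\[
\tfrac12\Av_Jf^2\le\Av_J\Big(|f|\Big(|\Delta_tf|+\sum_{i\in J}|P_if|\Big)\Big).
\]
Cauchy--Schwarz and \eqref{eq:null} now give
\begin{equation}\label{eq:step}
\Av_Jf^2\preceq C\sum_{i\in J}\Av_J\Av_{[k]\setminus\{i\}}f^2 .
\end{equation}

Fix $i\in J$. Let $J'$ be non-empty with $J\setminus\{i\}\subseteq J'\subseteq[k]\setminus\{i\}$, and let $j\in[k]\setminus(J'\cup\{i\})$. If $\tau$ is the $J'$-face, then
\[
\Av_{J'\cup\{i\}}\Av_{J'\cup\{j\}}f^2=\big(A_\tau(f^2)^\tau\big)(x_i)\approx\big(K_\tau(f^2)^\tau\big)(x_i)\le2\Av_{J'}f^2 .
\]
Here we used Lemma \ref{lem:replace}(1) with the weight $|\phi|^2$ and the test family $\xi(\phi/|\phi|)^2$. Applying $\Av_J$ yields $\Av_J\Av_{J'\cup\{j\}}f^2\preceq2\Av_J\Av_{J'}f^2$.

We can thus remove the elements of $[k]\setminus J$ from the inner average in \eqref{eq:step} one at a time, as long as its index set stays non-empty. If $|J|\ge2$, we get
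\[
\Av_Jf^2\preceq C\sum_{i\in J}\Av_{J\setminus\{i\}}f^2.
\]
If $J=\{i\}$, we get $\Av_{\{i\}}f^2\preceq C\Av_{\{i\}}\Av_{\{j\}}f^2=C(AF)(x_i)$ for some $j\ne i$. Since $\Av_{[k]}f^2=f^2$, the lemma follows by induction on $|J|$.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is a cochain $\phi$ that satisfies \eqref{eq:null} and for which $\sup|\phi|$ is bounded.
\end{lemma}

\begin{proof}
Start from any $\phi$ satisfying \eqref{eq:null}, and let $w=\Av_{\{0\}}|\phi|^2$. Then $F\le w$, and $\int w\le\|w\|_2\le2$ for large $r$.

Consider $A$ on invariant functions, that is, on the finite probability space of vertex orbits. Its eigenvalue $1$ is simple, because $\Gamma$ is transitive on components. By \eqref{eq:gap} and Lemma \ref{lem:descent}(2), the other eigenvalues are at most $2\eta$. By Theorem \ref{thm:structure} there is a Lorentzian $K$ with $\|A-K\|\to0$. So $Aw\approx Kw\le4$.

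Lemma \ref{lem:reduce} now gives $\|(|\phi|^2-C')_+\|_2\to0$ for a constant $C'$. Replace $\phi$ by $0$ wherever $|\phi|^2>2C'$. The result is again a cochain, and its distance from $\phi$ in $\|\cdot\|_4$ tends to $0$. The norm of $\Delta_t$ is at most $2k+3$, so \eqref{eq:null} is preserved.
\end{proof}

\subsection{A Harnack inequality}

This subsection does not involve $\phi$. Let $u$ be a test family on the vertices. On an ordered edge $(x,a)$, both $A_xu(a)$ and $A_au(x)$ are the average of $u$ over the third vertex of a triangle containing the edge. So Lemma \ref{lem:replace}(1) gives
\begin{equation}\label{eq:swap}
K_xu(a)\approx A_xu(a)=A_au(x)\approx K_au(x).
\end{equation}
If $u\ge0$, it follows that
\begin{equation}\label{eq:dom}
K_xu(a)\preceq2Au(a).
\end{equation}
Averaging \eqref{eq:dom} over $a$ gives
\begin{equation}\label{eq:double}
Au\preceq2A^2u.
\end{equation}

\begin{lemma}\label{lem:edge}
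Put $C_0=284$. Every non-negative test family $u$ on the vertices satisfies $A^2u(a)\preceq C_0A^2u(b)$ on ordered edges $(a,b)$.
\end{lemma}

\begin{proof}
Let $g=Au$. By Lemma \ref{lem:lor}(2), by \eqref{eq:dom} for $u$ and for $g$, and by \eqref{eq:double}, on edges $(x,a)$ we have
\begin{equation}\label{eq:first}
g(x)\le K_xu(a)+K_x^2u(a)\preceq2g(a)+2K_xg(a)\preceq2g(a)+4Ag(a)\preceq8Ag(a).
\end{equation}

Put $\beta_x(a,v)=(1-\frac12K_x(a,v))^7$, so that $1\le\beta_x+\frac72K_x$ entrywise. Lemma \ref{lem:lor}(3) gives $K_x(a,v)g(x)\le2K_xu(a)+2K_xu(v)$. Using \eqref{eq:dom}, on ordered triangles $(x,a,v)$ we obtain
\begin{equation}\label{eq:triangle}
g(x)\preceq\beta_x(a,v)g(x)+14g(a)+14g(v).
\end{equation}

The kernel $\beta_x$ is positive semidefinite with diagonal at most $1$, so $\|\beta_x\circ D_x\|\le\eta$. Also, $s(1-s/2)^7\le\frac14$ for $0\le s\le2$. Therefore, on edges $(x,a)$,
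\begin{equation}\label{eq:beta}
\sum_v\mu_{xa}(v)\beta_x(a,v)=\big((\beta_x\circ A_x)1\big)(a)\approx\big((\beta_x\circ K_x)1\big)(a)\le\tfrac14 .
\end{equation}

Average \eqref{eq:triangle} over $x$, keeping the edge $(a,v)$ fixed. By \eqref{eq:swap},
\[
K_ag(v)\preceq G(a,v)+14g(a)+14g(v),\qquad G(a,v)=\sum_x\mu_{av}(x)\beta_x(a,v)g(x)\ge0.
\]
Changing the order of summation and using \eqref{eq:beta}, we have $\sum_v\mu_a(v)G(a,v)\preceq\frac14Ag(a)$. Now apply $K_a$, whose kernel is at most $2$, in the variable $v$. On edges $(a,b)$ this gives
\[
K_a^2g(b)\preceq\tfrac12Ag(a)+14g(a)+14K_ag(b).
\]
By Lemma \ref{lem:lor}(2), $Ag(a)\le K_ag(b)+K_a^2g(b)$. Absorbing the term $\frac12Ag(a)$, and then using \eqref{eq:first} and \eqref{eq:dom}, we conclude that
\[
Ag(a)\preceq28g(a)+30K_ag(b)\preceq(224+60)Ag(b).\qedhere
\]
\end{proof}

Iterating Lemma \ref{lem:edge} loses a factor $C_0$ at each step. Since test families are closed under products, the loss can be removed by applying the lemma to a high power.

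\begin{lemma}\label{lem:harnack}
Put $C_1=8C_0^3$. For every non-negative test family $u$ on the vertices and every fixed $l\ge1$, we have $Au\preceq C_1A^lu$.
\end{lemma}

\begin{proof}
For $l\le2$ this follows from \eqref{eq:double}. So let $l=j+2$ with $j\ge1$, and put
\[
g=A^2u,\qquad h=\big(A^2(g^j)\big)^{1/j}.
\]
Lemma \ref{lem:edge}, applied to the test family $g^j$, gives $h(a)\preceq C_0^{1/j}h(b)$ on edges. Hence $h\preceq C_0^{1/j}Ah$, and so $h\preceq C_0A^jh$.

The same lemma applied to $u$ gives $g(b)^j\preceq C_0^jg(a)^j$ on edges. Hence $A(g^j)\preceq C_0^jg^j$, and so $h\preceq C_0^2g$.

Finally, $A^2g\le h$ by Jensen's inequality. Together with \eqref{eq:double}, these give
\[
Au\preceq8A^4u\le8h\preceq8C_0A^jh\preceq8C_0^3A^{j+2}u.\qedhere
\]
\end{proof}

For a fixed integer $N\ge1$, let $\Pi_N=\frac1N\sum_{l=2}^{N+1}A^l$.

\begin{lemma}\label{lem:mix}
Let $u$ be a test family on the vertices with $|u|\le1$. Then on edges $(x,a)$,
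\[
|\Pi_Nu(x)-\Pi_Nu(a)|\preceq4\sqrt{C_1/N}.
\]
\end{lemma}

\begin{proof}
For a test family $g$, let $\Var g=A(g^2)-(Ag)^2$. This is a non-negative test family, whose value at $x$ is the variance of $g$ under $\mu_x$. Since $K_x1=1$ and $|K_x(a,v)-1|\le1$, we have $|K_xg(a)-Ag(x)|\le\Var g(x)^{1/2}$. By \eqref{eq:swap},
\begin{equation}\label{eq:grad}
\big(Ag(x)-Ag(a)\big)^2\preceq2\Var g(x)+2\Var g(a).
\end{equation}
By \eqref{eq:gap}, for $\eta\le\frac12$ the variance of a function on $V_x$ is at most the mean of its squared differences along the edges of the link. Applying \eqref{eq:grad} on these edges gives
\begin{equation}\label{eq:var}
\Var(Ag)\preceq4A\Var g .
\end{equation}

Let $\bar u=\frac1N\sum_{l=0}^{N-1}A^lu$. By convexity of the variance, Lemma \ref{lem:harnack} and telescoping,
\[
A\Var\bar u\preceq\frac{C_1}N\sum_{l=0}^{N-1}A^{N-l}\Var(A^lu)=\frac{C_1}N\Big(A^{N+1}(u^2)-A\big((A^Nu)^2\big)\Big)\le\frac{C_1}N .
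\]
By \eqref{eq:var}, $\Var(A\bar u)\preceq4C_1/N$. Since $\Pi_Nu=A^2\bar u$, the lemma follows from \eqref{eq:grad} with $g=A\bar u$.
\end{proof}

The next lemma says that $\Pi_N$ behaves like an average over all of $Y$, in that it almost annihilates divergences. For a function $h$ on ordered edges, put $\dv h(x)=\sum_a\mu_x(a)h(x,a)$.

\begin{lemma}\label{lem:div}
Let $h$ be a test family on ordered edges with $|h|\le1$ and $h(a,x)=-h(x,a)$. Then
\[
\limsup_{r\to\infty}\int\sup_\xi|\Pi_N\dv h_\xi|\le2\sqrt{C_1/N}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the pointwise closed convex hull of the functions $\pm h_\xi$. It is compact and $\Gamma$-invariant. For each vertex $z$, choose $h^z\in\mathcal H$ that maximizes $(\Pi_N\dv h^z)(z)$. The maximum equals $\sup_\xi|\Pi_N\dv h_\xi(z)|$. We make the choice equivariant by averaging over the compact group $\Gamma_z$ for one $z$ in each orbit.

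By Lemma \ref{lem:rows} and transposition, the functions $u_{(x,a)}(z)=h^z(x,a)$ form a test family on the vertices, indexed by the ordered edges. Moreover $u_{(a,x)}=-u_{(x,a)}$. The walk $\Pi_N$ is reversible with respect to $m$, so \eqref{eq:mtp} gives
\begin{align*}
\int_z(\Pi_N\dv h^z)(z)&=\int_{(x,a)}(\Pi_Nu_{(x,a)})(x)\\
&=\frac12\int_{(x,a)}\Big((\Pi_Nu_{(x,a)})(x)-(\Pi_Nu_{(x,a)})(a)\Big).
\end{align*}
Now apply Lemma \ref{lem:mix}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}\label{sec:end}

Take $\phi$ as in Lemma \ref{lem:bounded}. Then $f$ and $F$ are test families. So are the following families on edges:
\[
H=\Av_{\{0,1\}}(fP_0f),\qquad h(x,a)=H(x,a)-H(a,x).
\]
Let $C_2$ be a bound for $|h|$. Since $f$ is alternating, $\Av_{\{0,1\}}(fP_1f)=H(x_1,x_0)$. Consequently
\[
\Av_{\{0\}}(fP_0f)=\Av_{\{0\}}(fP_1f)+\dv h .
\]
Using \eqref{eq:pos} with $J=\{0\}$ for $i=1,\dots,k$, we get
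\[
\Av_{\{0\}}(f\Delta_tf)\ge\big(1-(k+1)\eta\big)F+t\dv h .
\]
The left side is $\approx0$ by \eqref{eq:null}, so $F\preceq-2t\dv h$. By Lemma \ref{lem:harnack}, for every fixed $N$,
\[
AF\preceq C_1\Pi_NF\preceq2C_1|\Pi_N\dv h| .
\]
Lemma \ref{lem:div} now gives $\limsup_r\int\sup_\xi AF_\xi\le4C_1C_2\sqrt{C_1/N}$. Since $N$ is arbitrary and $F$ is bounded, $AF\approx0$. By Lemma \ref{lem:reduce}, $f^2\approx0$, which means that $\|\phi\|_4\to0$. This contradicts \eqref{eq:null}.\qed

\subsection{The spectral criteria}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ be given by Theorem \ref{thm:inv}, and let $c$ be given by Theorem \ref{thm:structure} for $\varepsilon=\frac1{3r}$. Choose $\varepsilon_k\le\min(\frac1{2k},\frac c2,\frac c{r+1})$ so small that
\[
3\big((1+2\varepsilon_k)^r-1\big)+2^{r+1}\varepsilon_k\le\frac2{3r}.
\]
Put $\delta=\lambda^{\varepsilon_k}$. By hypothesis, $\lambda\le\delta\le\alpha_\B(\delta)\le\varepsilon_k$.

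Let $Y$ be given by Lemma \ref{lem:unfold}. For $0\le\dim\tau\le k-1$, Theorem \ref{thm:structure} gives $A_\tau=K_\tau+R+S$, with $\|R\|_\HS\le\frac1{3r}$ and $\|S\|\le(2\lambda)^c\le2\delta^{r+1}$. Since $A_\tau$ and $K_\tau$ are self-adjoint Markov operators, $\|\,|S|\,\|\le3$. Also $\|R\|_{\B,r}\le\|R\|_\HS$. So by Lemma \ref{lem:pisier},
\[
\|A_\tau-K_\tau\|_{\B,r}\le\frac1{3r}+3\big((1+2\varepsilon_k)^r-1\big)+2^{r+1}\delta\le\frac1r .
\]
The complexes $X$ and $Y$ have the same cochains and differentials in degrees $k-1,k,k+1$. The result follows from Theorem \ref{thm:inv} and Lemma \ref{lem:inv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
The equivalent norm $\sup_g|\pi(g)x|$ makes $\pi$ isometric, and its modulus of curvature is at most $L\delta^\theta$. So case (1) follows from Theorem \ref{thm:main}. Case (2) reduces to case (1) by applying Lemma \ref{lem:descent}(1) to the links of $X$, $n-k-1$ times.
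\end{proof}

\section{Sharpness of the dependence on $p$}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by deleting chambers at random from an affine building. Buildings with chambers removed were studied in dimension two by Barr\'e and Pichot \cite{BP}. We use standard facts on buildings from \cite{AB}. Put $n=k+1\ge2$. In this section all constants depend only on $n$, and distances are gallery distances.

Let $q$ be a large prime and let $\mathcal B$ be the Bruhat--Tits building of $\mathrm{SL}_{n+1}(\mathbb Q_q)$. Each panel, that is, each $k$-simplex, lies in $q+1$ chambers. The link of a $(k-1)$-simplex is a complete bipartite graph or the incidence graph of a projective plane. It is $(q+1)$-regular and has at most $4q^2$ vertices, and the second eigenvalue of its adjacency matrix is at most $\sqrt q$.

In an apartment, the walls are the sets $\{\beta=i\}$, where $\beta$ is a positive root and $i\in\mathbb Z$. Each chamber has a \emph{level} $\lfloor\beta\rfloor$ for each $\beta$. The distance between two chambers is the sum of the absolute differences of their levels. For an integer $R\ge1$, let $t$ be $R$ times the sum of the positive coroots. Then $\beta(t)\ge2R$ for all positive $\beta$, and translation by $t$ moves chambers by at most $CR$.

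A \emph{flat ball} is the set of chambers of an apartment at distance at most $R$ from one of its chambers $\omega$. It has at least $cR^2$ elements. No wall separates one of these elements from both $\omega-t$ and $\omega+t$. So the flat ball consists of those chambers within distance $R$ of $\omega$ that lie on a minimal gallery from $\omega-t$ to $\omega+t$. It is thus determined by three chambers, and each chamber lies in at most $q^{CR}$ flat balls. Here $c$ and $C$ do not depend on $R$ or $q$.

\subsection{The random subcomplex}

\begin{lemma}\label{lem:random}
There is $R=R(n)$ such that the following holds for all large primes $q$. There are a cocompact lattice $\Gamma<\mathrm{SL}_{n+1}(\mathbb Q_q)$ acting freely on $\mathcal B$ and a $\Gamma$-invariant pure $n$-dimensional subcomplex $X$ containing the $k$-skeleton of $\mathcal B$, such that:
\begin{enumerate}
\item the links of the $(k-1)$-simplices of $X$ are one-sided $4q^{-1/8}$-spectral expanders;
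\item $X$ contains no flat ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Cocompact lattices exist by \cite{BH}. They are residually finite, being finitely generated and linear. In such a lattice, only finitely many conjugacy classes move some chamber by at most $2R+n(n+1)$. Passing to a normal subgroup of finite index, we may assume that only the identity does so. Then $\Gamma$ acts freely, and the chambers of a flat ball, or those containing a given $(k-1)$-simplex, lie in distinct orbits.

Keep each orbit of chambers independently with probability $\rho=q^{-1/2}$. Let $X$ be the complex generated by the kept chambers. We define two kinds of bad events.

First, let $L$ be the link in $\mathcal B$ of a $(k-1)$-simplex, and let $G$ be the subgraph of kept edges. The bad event is that some vertex has degree less than $\frac12\sqrt q$ in $G$, or that
\[
\|\mathrm{Adj}(G)-\rho\,\mathrm{Adj}(L)\|>q^{3/8}.
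\]
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tro}. For independent centered symmetric $N\times N$ matrices $W_i$ of norm at most $1$ with $\|\sum\mathbf EW_i^2\|\le v$, it gives
\[
\mathbf P\Big(\Big\|\sum W_i\Big\|\ge s\Big)\le2N\exp\Big(-\frac{s^2}{2v+2s/3}\Big).
\]
Here we can take $v=2\sqrt q$. Together with the Chernoff bound, this shows that the bad event has probability at most $4q^2e^{-\sqrt q/8}+8q^2e^{-q^{1/4}/5}$. If it does not occur, then every $f$ with sum zero satisfies
\[
\langle\mathrm{Adj}(G)f,f\rangle\le(1+q^{3/8})\sum_vf(v)^2\le4q^{-1/8}\sum_v\deg_G(v)f(v)^2 .
\]
By the min-max principle, $G$ is then a one-sided $4q^{-1/8}$-spectral expander. It also has no isolated vertices, so every panel of $L$ lies in a kept chamber.

Second, for a flat ball the bad event is that all its chambers are kept. This has probability at most $q^{-cR^2/2}$.

Up to $\Gamma$ there are finitely many bad events. Each shares random variables with at most $q^{C'R}$ others, where $C'$ depends only on $n$. Fix $R$ with $cR^2/2\ge C'R+1$. For large $q$, every bad event has probability at most $1/(e(q^{C'R}+1))$. By the Lov\'asz local lemma \cite[Chapter 5]{AS}, with positive probability none of them occurs.
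\end{proof}

\subsection{An isoperimetric inequality}

Fix $R$, $\Gamma$ and $X$ as in Lemma \ref{lem:random}. Choose a chamber $\omega_0$ not in $X$, and let $X'=X\cup\{\omega_0\}$. Orient all simplices. Chains are real and finitely supported, and $\|\cdot\|_1$ now denotes the unweighted $\ell^1$ norm.

\begin{lemma}\label{lem:iso}
There is $C_3$, independent of $q$, such that $\|z\|_1\le C_3\|\partial z\|_1$ for every $n$-chain $z$ in $X'$.
\end{lemma}

\begin{proof}
Fix a chamber at infinity $\zeta$, and let $\varrho$ be the retraction of $\mathcal B$ from $\zeta$ onto an apartment. In every apartment having $\zeta$ at infinity, we take the positive roots to increase towards $\zeta$. For each panel $\sigma$, exactly one chamber $\sigma^+$ containing $\sigma$ is mapped by $\varrho$ to the positive side of the wall through $\varrho(\sigma)$. An \emph{upward step} goes from one of the other chambers containing $\sigma$ to $\sigma^+$.

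Let $w(\sigma)>0$ be the flux of the constant vector field $t$ through $\varrho(\sigma)$. These numbers lie between two positive constants. By the divergence theorem, for every chamber $\omega$,
\[
\sum_{\sigma\subset\omega,\ \sigma^+=\omega}w(\sigma)=\sum_{\sigma\subset\omega,\ \sigma^+\ne\omega}w(\sigma).
\]
Define
\[
\kappa(\sigma)=\sum_{\omega\supset\sigma,\ \omega\ne\sigma^+}|z(\omega)|-|z(\sigma^+)|.
\]
Then $\sum_\sigma w(\sigma)\kappa(\sigma)=0$ and $\kappa(\sigma)\ge-|\partial z(\sigma)|$. Hence $\|\kappa\|_1\le C\|\partial z\|_1$.

Let $U_j$ be the set of chambers from which a chamber outside $X'$ can be reached in at most $j$ upward steps, and let $a_j=\sum_{\omega\in U_j}|z(\omega)|$. Then $a_0=0$. Every chamber in $U_{j+1}\setminus U_j$ has a panel $\sigma$ with $\sigma^+\in U_j$. So
\[
a_{j+1}-a_j\le\sum_{\sigma:\ \sigma^+\in U_j}\big(|z(\sigma^+)|+\kappa(\sigma)\big)\le(n+1)a_j+C\|\partial z\|_1 .
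\]

It remains to show that $U_j$ contains every chamber, for some $j$ depending only on $n$. Given $\omega$, choose an apartment that contains $\omega$ and has $\zeta$ at infinity. The flat balls in it centered at $\omega+t$ and $\omega+3t$ are disjoint. Each has a chamber outside $X$, so one of them has a chamber $\omega'$ outside $X'$. All levels of $\omega'$ exceed those of $\omega$. Thus a minimal gallery from $\omega$ to $\omega'$ consists of upward steps, and its length is at most $(3C+1)R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\ell(\omega)$ be the distance from $\omega$ to $\omega_0$ in $\mathcal B$, and for a panel $\sigma$ let $\ell(\sigma)=\min_{\omega\supset\sigma}\ell(\omega)$. Fix $\epsilon>0$ with $C_3(n+1)(e^\epsilon-1)\le\frac12$. For an $n$-chain $z$ in $X'$, the chain $z'=e^{-\epsilon\ell}z$ satisfies
\[
\|\partial z'\|_1\le\sum_\sigma e^{-\epsilon\ell(\sigma)}|\partial z(\sigma)|+(n+1)(e^\epsilon-1)\|z'\|_1 .
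\]
Applying Lemma \ref{lem:iso} to $z'$ gives
\[
|z(\omega_0)|\le\|z'\|_1\le2C_3\sum_\sigma e^{-\epsilon\ell(\sigma)}|\partial z(\sigma)|.
\]
By the Hahn--Banach theorem, there is a real $k$-cochain $\psi$ with $|\psi(\sigma)|\le2C_3e^{-\epsilon\ell(\sigma)}$ and $\langle\psi,\partial z\rangle=z(\omega_0)$ for all such $z$. In other words, $d\psi=0$ on $X$ and $d\psi(\omega_0)=1$.

At most $(n+1)((n+1)q)^j$ panels have $\ell(\sigma)=j$. So $\psi\in\ell^p$ as soon as $\epsilon p>\log((n+1)q)$. Given a large $p$, choose a prime $q$ between $e^{\epsilon p/2}$ and $2e^{\epsilon p/2}$. Then $\psi\in\ell^p$, and $4q^{-1/8}\le e^{-\epsilon p/20}$. This gives (1), with $b_k=\epsilon/20$.

Define $\phi(\sigma)(g)=\psi(g^{-1}\sigma)$ for $g\in\Gamma$. Since the action is free, $\phi(\sigma)\in\ell^p(\Gamma)$. The cochain $\phi$ is equivariant for the left regular representation, and it is a cocycle on $X$ because $X$ is $\Gamma$-invariant. If it were a coboundary, evaluation at the identity would show that $\psi$ is a coboundary on the $k$-skeleton of $X$. This is also the $k$-skeleton of $\mathcal B$, so we would have $d\psi(\omega_0)=0$, a contradiction. Hence $H^k(X,\ell^p(\Gamma))\ne0$.\qed

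\begin{thebibliography}{BBBS26}

\bibitem[AB08]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AS16]{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, fourth edition, Wiley, 2016.

\bibitem[BBBS26]{BBBS} Sa. Bader, Sh. Bader, U. Bader and R. Sauer, \emph{Fixed point properties and cohomology of Banach representations of arithmetic groups}, arXiv:2609.24951.

\bibitem[B\'S97]{BS} W. Ballmann and J. \'Swi\k{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997), 615--645.

\bibitem[BP]{BP} S. Barr\'e and M. Pichot, \emph{Removing chambers in Bruhat--Tits buildings}, arXiv:1003.4614; and \emph{Random groups and nonarchimedean lattices}, arXiv:1308.2315.

\bibitem[BH78]{BH} A. Borel and G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978), 53--64.

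\bibitem[BrH20]{BrH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020), 821--891.

\bibitem[BHSV25]{BHSV} R.-D. Buhai, Y. Hua, D. Steurer and A. V\'ari-Kakas, \emph{Finding colorings in one-sided expanders}, arXiv:2508.02825.

\bibitem[DGLT20]{DGLT} M. De Chiffre, L. Glebsky, A. Lubotzky and A. Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma 8 (2020), e18.

\bibitem[Gar73]{Gar} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.

\bibitem[dLdlS21]{LS} T. de Laat and M. de la Salle, \emph{Banach space actions and $L^2$-spectral gap}, Anal. PDE 14 (2021), 45--76.

\bibitem[Now15]{Nowak} P. W. Nowak, \emph{Poincar\'e inequalities and rigidity for actions on Banach spaces}, J. Eur. Math. Soc. 17 (2015), 689--709.

\bibitem[Opp15]{OppVan} I. Oppenheim, \emph{Vanishing of cohomology with coefficients in representations on Banach spaces of groups acting on buildings}, arXiv:1512.08188.

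\bibitem[Opp18]{OppLoc} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps}, Discrete Comput. Geom. 59 (2018), 293--330.

\bibitem[Opp20]{OppGar} I. Oppenheim, \emph{Garland's method with Banach coefficients}, arXiv:2009.01234.

\bibitem[Opp21]{OppZuk} I. Oppenheim, \emph{Banach \.Zuk's criterion for partite complexes with application to random groups}, arXiv:2112.02929.

\bibitem[Opp26]{OppThr} I. Oppenheim, \emph{The property (T) threshold for random groups and Banach fixed point properties}, arXiv:2609.21255.

\bibitem[Pis10]{Pis} G. Pisier, \emph{Complex interpolation between Hilbert, Banach and operator spaces}, Mem. Amer. Math. Soc. 208 (2010), no. 978; arXiv:0802.0476.

\bibitem[Tro12]{Tro} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem[Wel74]{Wel} L. R. Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

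\end{thebibliography}

\end{document}
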